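\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\dmax}{d^{\max}}
\newcommand{\dplus}{d^{+}}
\newcommand{\Dmax}{\mathrm{diam}^{\max}}
\newcommand{\Dplus}{\mathrm{diam}^{+}}
\newcommand{\vol}{\mathrm{vol}}

\title{Meet Me in the Smallest Ball:\\ Constant Approximation of the Meet-Diameter in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-point meet-diameter of a directed graph is the worst-case cost for $k$ agents to gather at a common vertex. The cost is either the longest distance that an agent travels (the max objective) or the total distance traveled (the sum objective). Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams gave a $2$-approximation for two agents in $\Ot(m\sqrt n)$ time. For $k$ agents they gave an $\ell$-approximation whose running time grows as $n^{\lceil k^{1/\ell}\rceil+1}$.

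We show that a constant approximation can be computed in near-linear time, for both objectives and for any number of agents. Neither the approximation factor nor the exponent of the logarithm depends on $k$. For the max objective we obtain the factor $4$, in $\Ot(m)$ time for every fixed $k$ and in $m^{1+o(1)}$ time for all $k$. For two agents we also obtain a $3$-approximation of the max objective in $\Ot(mn^{1/6})$ time, and a $5$-approximation of the sum objective in $\Ot(m)$ time. All of our algorithms are Las Vegas and work on weighted graphs.

Finally, we settle the approximability of the two-agent sum objective in DAGs. Under SETH, every factor below $2$ requires quadratic time. This raises the known lower bound of $3/2$ and matches the known linear-time algorithm.
\end{abstract}

\section{Introduction}

A group of agents, spread over a directed network, wants to gather at one vertex. They may wish to minimize the arrival time of the last agent or the total distance traveled. Both objectives go back to Hakimi's work on facility location \cite{Hak64}. Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams \cite{KKTV26} recently proposed to treat the cost of an optimal meeting as a distance:
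\[
\dmax(v_1,\dots,v_k)\coloneqq\min_{w\in V}\max_{i} d(v_i,w),
\qquad
\dplus(v_1,\dots,v_k)\coloneqq\min_{w\in V}\sum_{i} d(v_i,w).
\]
The \emph{$k$-point meet-diameters} $\Dmax_k$ and $\Dplus_k$ are the largest values of these distances over all $k$-tuples of vertices, with repetitions allowed.

For $k=2$, they gave a $2$-approximation to both diameters in $\Ot(m\sqrt n)$ time. They also showed that a smaller factor requires $m^{2-o(1)}$ time under the Strong Exponential Time Hypothesis (SETH). For general $k$, their $\ell$-approximation takes time $O(mn+\ell\lceil k^{1/\ell}\rceil n^{\lceil k^{1/\ell}\rceil+1})$. Thus, for a constant factor, the exponent of $n$ grows with the number of agents. Their near-linear time algorithms apply only to graphs with a sink, such as DAGs.

For the ordinary diameter, a constant approximation in near-linear time is immediate, since it suffices to search from and to one vertex. For distances that violate the triangle inequality, the same goal has been much harder to reach. The best studied case is the min-distance $\min(d(u,v),d(v,u))$ of Abboud, Vassilevska Williams and Wang \cite{AVW16}. Dalirrooyfard et al.\ \cite{DVV19} gave a $3$-approximation to the min-diameter in $\Ot(m\sqrt n)$ time and an $O(\log n)$-approximation in near-linear time. Chechik and Zhang \cite{CZ22} then obtained the first constant factor, $4$, in near-linear time, and Kirkpatrick \cite{Kir26} improved it to $3$. These algorithms use a pivot to split the vertices into those that reach it and those that it reaches. The meet-distance offers no such split, because two vertices can be close without either one reaching the other. We are led to the following question.

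\begin{center}
\emph{Does the meet-diameter admit a constant approximation in near-linear time,\\ and can the factor and the running time be made independent of the number of agents?}
\end{center}

\subsection{Our Results}

We answer both parts of the question positively. Table~\ref{tab:results} lists the results.

For two agents, we give a $4$-approximation to $\Dmax_2$ and a $5$-approximation to $\Dplus_2$ in $\Ot(m)$ time. We also give an intermediate tradeoff, a $3$-approximation to $\Dmax_2$ in $\Ot(mn^{1/6})$ time.

For the max objective, the factor $4$ does not degrade with more agents. We attain it in $\Ot(m)$ time for every fixed $k$, and in $m^{1+o(1)}$ time when $k$ is part of the input. For comparison, the $4$-approximation for $k$ agents in \cite{KKTV26} takes time at least $n^{\lceil k^{1/4}\rceil+1}$. If we allow a larger absolute constant, then we obtain $\Ot(m)$ time for both objectives, uniformly in $k$.

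We also close the gap left in \cite{KKTV26} for DAGs. There, $\Dplus_2$ has a linear-time $2$-approximation, and factors below $3/2$ were shown to need quadratic time. We prove that every factor below $2$ needs quadratic time, even in unweighted DAGs.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Problem} & \textbf{Approx} & \textbf{Runtime} & \textbf{Reference}\\
\midrule
$\Dmax_2$, $\Dplus_2$ & $2$ & $\Ot(m\sqrt n)$ & \cite{KKTV26}\\
$\Dmax_2$ & $3$ & $\Ot(mn^{1/6})$ & Theorem~\ref{thm:three}\\
$\Dmax_2$ & $4$ & $\Ot(m)$ & Theorem~\ref{thm:two}\\
$\Dplus_2$ & $5$ & $\Ot(m)$ & Theorem~\ref{thm:two}\\
\midrule
$\Dmax_k$, $\Dplus_k$ & $\ell$ & $O(mn+\ell\lceil k^{1/\ell}\rceil n^{\lceil k^{1/\ell}\rceil+1})$ & \cite{KKTV26}\\
$\Dmax_k$, fixed $k$ & $4$ & $\Ot(m)$ & Theorem~\ref{thm:kmax}\\
$\Dmax_k$, all $k$ & $4$ & $m^{1+o(1)}$ & Theorem~\ref{thm:kmax}\\
$\Dmax_k$, $\Dplus_k$, all $k$ & $O(1)$ & $\Ot(m)$ & Theorem~\ref{thm:allk}\\
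\midrule
$\Dplus_2$ in DAGs & $3/2-\varepsilon$ & needs $m^{2-o(1)}$ & \cite{KKTV26}\\
$\Dplus_2$ in DAGs & $2-\varepsilon$ & needs $m^{2-o(1)}$ & Theorem~\ref{thm:dag}\\
\bottomrule
\end{tabular}
\caption{Previous and new results. Our running times are in expectation. The lower bounds assume SETH.}
\label{tab:results}
\end{table}

We do not know whether our factors are the best possible in near-linear time. For two agents in general graphs, the best lower bound is still the factor $2$ of \cite{KKTV26}. The constant and the logarithmic factors in Theorem~\ref{thm:allk} are large, and we have not tried to optimize them.

\subsection{Technical Overview}

A natural first attempt is to look for one vertex that everybody reaches quickly. Such a vertex need not exist. Take as vertices the words of length $2^t$ over an alphabet of size $2^t+1$. Add an edge from $x$ to $y$ if the first half of $x$ fills the odd positions of $y$, or fills its even positions. Any two words meet in one step. However, the first letter of a word survives any $t$ steps, and every word misses some letter. So every vertex is at distance more than $t=\Omega(\log\log n)$ from some other vertex.

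The second attempt is to find a small set $S$ that everybody reaches quickly, and to search from each vertex of $S$. This costs $|S|\cdot m$, and $S$ may have to be of polynomial size.

Our idea is that when $S$ is large, each search can be made cheap. Suppose that we want to test whether all pairs meet within distance $D$. Let $x$ be the vertex with the \emph{smallest} outgoing ball $U$ of radius $2D$, and suppose that $U$ is a $1/s$ fraction of the graph. We call $x$ the \emph{anchor}. Since no ball is smaller, a random set $S$ of $O(s\log n)$ vertices hits all outgoing balls of radius $2D$.

Now let every vertex first meet the anchor. This moves it to a \emph{proxy} within distance $D$ of $x$, and all proxies can be found with two searches. A path of length at most $D$ that starts at a proxy cannot leave $U$. Hence we can search from the proxy of each vertex of $S$ while looking only at $U$. The total cost is $\Ot(s\cdot m/s)=\Ot(m)$, whatever the value of $s$. An agent pays $2D$ to reach $S$, then $D$ to reach a proxy, and then $D$ to meet, which gives the factor $4$.

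With $k$ agents there are about $s^{k-1}$ tuples to examine. But a meeting of $k$ agents also has room for $k-1$ anchors. We choose them so that the intersection of their balls is roughly an $s^{-(k-1)}$ fraction of the graph, and the two effects cancel again. For the sum objective a proxy is close only to half of the anchors, and we use a reweighting argument to bound the set of such vertices. To remove the remaining factor of $(\log n)^{O(k)}$, we run the construction a second time, with $S$ in place of $V$.

Several ingredients come from earlier work. Sampling a set and then examining a vertex that it misses is a standard step in diameter approximation \cite{RV13}, and near-linear time algorithms for directed eccentricities also rest on sampling \cite{BRSVW18,CG20}. Searching in a subgraph that preserves the relevant short paths is central to \cite{CZ22,Kir26}. The reweighting is in the style of Clarkson \cite{Cla95}. The computation of a single meet-eccentricity and the merging of agents in stages are from \cite{KKTV26}. The new step is to move all meetings into the balls of the anchors, whose small size pays for the size of $S$.

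\section{Preliminaries}

Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, $m$ edges, and integer weights in $[0,W]$, where $W\le \mathrm{poly}(n)$. The number of agents satisfies $2\le k\le\mathrm{poly}(n)$. We assume $m\ge n-1$, since otherwise $G$ is disconnected and all meet-diameters are infinite. We work in the word-RAM model, and $\Ot$ hides polylogarithmic factors in $n$. An $(\alpha,\beta)$-approximation to a value $X$ is a number in $[X,\alpha X+\beta]$. We omit $\beta$ when it is $0$.

We write $B(x,r)=\{w: d(x,w)\le r\}$ for the outgoing ball. The \emph{volume} $\vol(w)$ of a vertex is one plus the number of edges incident to it. We extend weight functions to sets by summation, and put $M=\vol(V)=O(m)$. Once the induced subgraph $G[U]$ has been built, Dijkstra's algorithm runs on it in $\Ot(\vol(U))$ time.

\begin{definition}
A set $S$ \emph{$r$-dominates} a set $T$ if $B(v,r)\cap S\neq\emptyset$ for every $v\in T$.
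\end{definition}

One backward search from a set $S$ finds, for every vertex $v$, a nearest vertex of $S$. In particular, domination can be checked in $\Ot(m)$ time.

\subsection{Threshold Tests}

An \emph{$\alpha$-test} for a meet-diameter $X$ receives an integer $D\ge0$ and either accepts or rejects. It may reject only if $X>D$, and it may accept only if $X\le\alpha D$.

An $\alpha$-test yields an $\alpha$-approximation after $O(\log n)$ calls. Indeed, $X$ is either infinite or an integer in $[0,knW]$. If the test rejects $knW$, then $X=\infty$. Otherwise, regard $-1$ as rejected, and bisect until some $D$ is accepted and $D-1$ is rejected. Then $D\le X\le\alpha D$, and we output $\alpha D$. Our tests never err. Randomness affects only their running time and which of the permitted answers they give.

\subsection{Dominating Sets and Anchors}

\begin{lemma}[Sampling]\label{lem:sample}
Let $T\subseteq V$ be nonempty, let $r\ge0$, and let $1\le s\le n$. Let $\omega$ be a nonnegative integer weight function on $V$, with $\omega(V)>0$ and with values of polylogarithmic bit length. In expected time $\Ot(m)$ we can find one of the following:
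\begin{enumerate}
\item[(i)] a set of at most $\lceil s\ln(2|T|)\rceil$ vertices of positive weight that $r$-dominates $T$;
\item[(ii)] a vertex $x\in T$ with $\omega(B(x,r))\le\omega(V)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $\lceil s\ln(2|T|)\rceil$ vertices independently, with probability proportional to $\omega$. If they $r$-dominate $T$, return them. Otherwise, take any undominated $x\in T$ and compute $B(x,r)$. Return $x$ if it satisfies (ii), and start again if it does not.

A ball of weight more than $\omega(V)/s$ is missed with probability at most $1/(2|T|)$. So with probability at least $1/2$, every undominated vertex of $T$ satisfies (ii). The expected number of attempts is at most $2$.
\end{proof}

The next lemma is the main tool. It produces a dominating set together with anchors, such that the larger the set is, the less the balls of the anchors overlap.

\begin{lemma}[Anchor lemma]\label{lem:anchor}
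Let $T\subseteq V$ be nonempty, let $r\ge0$, and let $1\le h=O(\log n)$ be an integer. In expected time $\Ot(m)$ we can find a number $s\ge1$, a set $S\subseteq V$, and vertices $x_1,\dots,x_h$, not necessarily distinct, such that:
\begin{enumerate}
\item[(a)] $S$ $r$-dominates $T$, and $|S|\le4s\ln(2|T|)$;
\item[(b)] for every $g$, the set of vertices $w$ with $d(x_i,w)\le r$ for at least $g$ indices $i$ has volume at most $2^hM/s^{g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence of anchors, let $c(w)$ be the number of indices $i$ with $d(x_i,w)\le r$. Call a sequence of $h$ anchors \emph{$s$-good} if
\[
\sum_{w\in V}\vol(w)\,s^{c(w)}\le 2^hM .
\]
An $s$-good sequence satisfies (b), and every sequence is $1$-good.

Start with $s=1$ and an arbitrary sequence. Given an $s$-good sequence, put $s'=2s$. If $s'\ge n$, stop and return $s$, this sequence, and $S=T$. Otherwise, try to build an $s'$-good sequence from scratch, in $h$ rounds. In each round, let $\omega(w)=\vol(w)\,(s')^{c(w)}$, where $c$ refers to the new anchors chosen so far. Apply Lemma~\ref{lem:sample} with parameter $s'$.

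If the lemma returns a set $S$, stop and return $s$, the old $s$-good sequence, and $S$. If it returns a vertex $x$, append $x$ to the new sequence. This increases $\omega(V)$ by $(s'-1)\,\omega(B(x,r))\le\omega(V)$, so $\omega(V)$ at most doubles. Initially $\omega(V)=M$. Hence after $h$ rounds the new sequence is $s'$-good, and we continue with $s'$ in place of $s$.

When we stop, either $|S|\le n\le 2s$ or $|S|\le\lceil2s\ln(2|T|)\rceil$. Both bounds imply (a). There are $O(h\log n)$ rounds in total, and the weights have $O(h\log n)$ bits.
\end{proof}

\subsection{Fine-Grained Hypotheses}

Our lower bound uses the following hypothesis, which Williams \cite{Wil05} showed to follow from SETH.

\begin{hypothesis}[Orthogonal Vectors]
For no $\gamma>0$ is there an $O(N^{2-\gamma})$-time algorithm that decides whether a set of $N$ vectors in $\{0,1\}^{d}$, with $d=\lceil\log^2N\rceil$, contains an orthogonal pair.
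\end{hypothesis}

We may assume that no input vector is zero. For randomized algorithms we use the randomized versions of these hypotheses.

\section{Diameter Approximation}

This section treats two agents. We first give the algorithms for general graphs and then the lower bound for DAGs.

\subsection{Diameter Approximation Algorithms}

\begin{theorem}\label{thm:two}
A $4$-approximation to $\Dmax_2$ and a $5$-approximation to $\Dplus_2$ can be computed in expected time $\Ot(m)$.
\end{theorem}

We first show how an anchor confines the searches. Fix a threshold $D$ and a vertex $x$. A \emph{proxy} of $v$ is a vertex $p(v)\in B(x,D)$ with $d(v,p(v))\le D$. Two searches find a proxy for every vertex that has one. If $v$ has none, then $\dplus(x,v)\ge\dmax(x,v)>D$, and a test may reject.

\begin{lemma}[Confinement]\label{lem:confine}
Fix one of the two objectives, and let $Q\subseteq B(x,D)$. In time $\Ot(m+|Q|\cdot\vol(B(x,2D)))$ we can either find a pair at meet-distance more than $D$, or certify the following. For all $y\in Q$ and $v\in V$, there is a vertex $w$ with
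\[
d(y,w)\le D \text{ and } d(v,w)\le2D \quad\text{(max objective)},
\]
\[
d(y,w)+d(v,w)\le 2D\quad\text{(sum objective)}.
\]
\end{lemma}

\begin{proof}
Compute the proxies, and return $(x,v)$ if some $v$ has none. Let $P=B(x,D)$ and $U=B(x,2D)$. Every path of length at most $D$ that starts in $P$ lies in $U$. So two vertices of $P$ are at meet-distance at most $D$ in $G$ if and only if the same holds in $G[U]$.

For each $y\in Q$, we use two searches in $G[U]$ to find all vertices at meet-distance at most $D$ from $y$ in $G[U]$, as in \cite{KKTV26}. The first is a forward search from $y$. For the max objective, the second is a backward search from the set of vertices reached within distance $D$. For the sum objective, it is a backward search in which each $w$ starts with the key $d_{G[U]}(y,w)$. If some $z\in P$ is not found, return $(y,z)$.

Otherwise, every $y\in Q$ is at meet-distance at most $D$ from every proxy $p(v)$. Their meeting point $w$ satisfies the claim, because $d(v,p(v))\le D$.
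\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We describe a test for the threshold $D$. Apply Lemma~\ref{lem:anchor} with $T=V$, $r=2D$ and $h=1$. We obtain an anchor $x$ and a set $S$ that $2D$-dominates $V$, with
\[
|S|\cdot\vol(B(x,2D))\le 4s\ln(2n)\cdot\frac{2M}{s}=O(m\log n).
\]
Compute the proxies, and reject if one is missing. Apply Lemma~\ref{lem:confine} to $Q=\{p(u):u\in S\}$. Reject if it finds a pair, and accept otherwise. The expected time is $\Ot(m)$, and every rejection is correct.

Suppose that we accept, and let $a,b\in V$. The vertex $a$ reaches $S$ within distance $2D$, so it reaches some $y\in Q$ within distance $3D$. Let $w$ be the vertex that Lemma~\ref{lem:confine} guarantees for $y$ and $b$. For the max objective, $d(a,w)\le4D$ and $d(b,w)\le2D$. For the sum objective, $d(a,w)+d(b,w)\le5D$.
\end{proof}

If we can find a set $Q\subseteq B(x,D)$ that dominates at radius $2D$ rather than $3D$, the factor drops to $3$. We can do so in somewhat more time.

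\begin{theorem}\label{thm:three}
A $3$-approximation to $\Dmax_2$ can be computed in expected time $\Ot(mn^{1/6})$.
\end{theorem}

\begin{proof}
Fix $D$, and let $R$ be a set of $\lceil3n^{1/6}\ln n\rceil$ vertices drawn independently with probability proportional to volume. For each $y\in R$, use two searches to check that $\dmax(y,v)\le D$ for all $v$, and reject if this fails. Let $T$ be the set of vertices that are not within distance $2D$ of $R$, that is, those $a$ with $B(a,2D)\cap R=\emptyset$. Every vertex outside $T$ is at meet-distance at most $3D$ from all vertices, so we accept if $T$ is empty. With probability at least $1-n^{-2}$,
\begin{equation}\label{eq:small}
\vol(B(x,2D))\le M/n^{1/6}\quad\text{for all }x\in T.
\end{equation}

We next find $x\in T$ and a set $Q\subseteq B(x,D)$ of size $\Ot(n^{1/3})$ that $2D$-dominates $T$. Apply Lemma~\ref{lem:sample} to $T$, with radius $D$, unit weights and $s=n^{1/3}$.

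\paragraph{Case 1: the lemma returns a set $S$ that $D$-dominates $T$.}
Take any $x\in T$. Compute the proxies with respect to $x$, and reject if one is missing. Let $Q=\{p(u):u\in S\}$.

\paragraph{Case 2: the lemma returns $x\in T$ with $|B(x,D)|\le n^{2/3}$.}
Apply the lemma to $T$ again, with radius $2D$, with $s=n^{1/3}$, and with the indicator function of $B(x,D)$ as weights. If it returns a set, let $Q$ be that set. Otherwise it returns a vertex $y$ for which $Q\coloneqq B(y,2D)\cap B(x,D)$ has at most $n^{1/3}$ vertices. If $\Dmax_2\le D$, then this set $2D$-dominates $V$. Indeed, any $v$ meets $y$ at some vertex $u$, and then $u$ meets $x$ at a vertex of $Q$. We check the domination and reject if it fails.

\medskip
In both cases we finish by applying Lemma~\ref{lem:confine} to $x$ and $Q$, and we accept unless it finds a pair. If we accept, then every vertex of $T$ is also at meet-distance at most $3D$ from all vertices. This last step takes time $\Ot(mn^{1/6})$ when \eqref{eq:small} holds, and time $\Ot(mn^{1/3})$ in any case.
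\end{proof}

\subsection{Lower Bounds}

The next theorem shows that the linear-time $2$-approximation for DAGs in \cite{KKTV26} has the best factor achievable in subquadratic time.

\begin{theorem}\label{thm:dag}
Under SETH, for all constants $\varepsilon,\beta>0$, a $(2-\varepsilon,\beta)$-approximation to $\Dplus_2$ in unweighted DAGs requires $m^{2-o(1)}$ time.
\end{theorem}

\begin{proof}
Let $A$ be a set of $N$ nonzero vectors in $\{0,1\}^d$. Choose a constant integer $t$ with $(2-\varepsilon)(t+4)+\beta<2t$.

\paragraph{Construction.}
The graph has a sink $z$ and a \emph{terminal} $(a,\ell)$ for each $a\in A$ and $\ell\in\{1,\dots,t\}$. Number the terminals from $0$, in order of increasing $\ell$, and write the numbers as binary labels of length $\lceil\log_2(tN)\rceil$.

Each terminal $\tau=(a,\ell)$ has a private path $\tau\to\tau^1\to\dots\to\tau^t$. We say that $\tau,\tau^1,\dots,\tau^t$ \emph{belong to} $a$. Each $\tau^i$ has an edge to $(a,\ell+1)$ if $\ell<t$, and to $z$ if $\ell=t$. The last vertex $\tau^t$ always has an edge to $z$.

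For each coordinate $c$ and each binary string $\pi$ shorter than the labels, there is a \emph{hub} $u_{\pi,c}$ with an edge to $z$. For each terminal $\tau=(a,\ell)$ with $a[c]=1$, add the edge $\tau^t\to u_{\pi,c}$ if the label of $\tau$ begins with $\pi0$, and the edge $u_{\pi,c}\to\tau$ if it begins with $\pi1$. This is a variant of the ordering gadget of \cite{AVW16}.

The graph has $O(Nd\log N)$ edges and can be built in time proportional to this bound. The non-terminals induce an acyclic subgraph, and the labels of the terminals increase along every walk. So the graph is a DAG.

\paragraph{No orthogonal pair.}
Take two terminals $\tau$ and $\tau'$, where $\tau$ has the smaller label. Let $\pi$ be the longest common prefix of the labels, and let $c$ be a coordinate at which both vectors are $1$. Then $\tau$ reaches $\tau'$ through $u_{\pi,c}$ in $t+2$ steps. Also, every terminal reaches $z$ in $t+1$ steps. Every other vertex has an edge to a terminal or to $z$. Hence $\Dplus_2\le t+4$.

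\paragraph{An orthogonal pair $a,b$.}
Consider agents at $(a,1)$ and $(b,1)$. A walk from a terminal must traverse an entire private path just before each visit to a hub.

The first vertex not belonging to $a$ on a walk from $(a,1)$ is either a hub or $z$. Before reaching it, the walk traverses an entire private path or passes through all $t$ terminals of $a$. So every vertex that does not belong to $a$ is at distance at least $t$ from $(a,1)$.

Moreover, a walk from $(a,1)$ to a vertex belonging to $b$ visits at least two hubs. It must visit one, and if $u_{\pi,c}$ were the only one, then $a[c]=b[c]=1$. So such a walk has length at least $2t$. The same two statements hold with $a$ and $b$ exchanged.

Thus, if the meeting point belongs to $a$ or to $b$, one agent travels at least $2t$. Otherwise each agent travels at least $t$. Hence $\Dplus_2\ge2t$, and by the choice of $t$ the approximation distinguishes the two cases.
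\end{proof}

\section{Extensions to $k$ Points}

We first show that the factor $4$ holds for any number of agents under the max objective. We then give a constant approximation for both objectives whose running time is near-linear uniformly in $k$.

\subsection{A $4$-Approximation for the Max Objective}

\begin{theorem}\label{thm:kmax}
A $4$-approximation to $\Dmax_k$ can be computed in expected time $\Ot(m)$ for every fixed $k$, and in expected time $m\cdot2^{O(\sqrt{\log n}\log\log n)}$ for every $k$.
\end{theorem}

The theorem follows from the next two lemmas, using the first when $k^2<16\ln(2M)$ and the second otherwise.

\begin{lemma}[Few agents]\label{lem:few}
For $k=O(\log n)$, there is a $4$-test for $\Dmax_k$ with expected running time $(8\ln(2n))^{k-1}\cdot\Ot(m)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:anchor} with $T=V$, $r=2D$ and $h=k-1$. Put
\[
P=\bigcap_{i=1}^{k-1}B(x_i,D),\qquad U=\bigcap_{i=1}^{k-1}B(x_i,2D).
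\]
Then $\vol(U)\le(2/s)^{k-1}M$, and every path of length at most $D$ that starts in $P$ lies in $U$.

For each $v$, find a proxy $p(v)\in P$ with $d(v,p(v))\le D$. If there is none, then $\dmax(x_1,\dots,x_{k-1},v)>D$, and we reject.

For each tuple $(u_1,\dots,u_{k-1})\in S^{k-1}$, search in $G[U]$ to compute
\[
Y=\bigcap_{i=1}^{k-1}B(p(u_i),D).
\]
With one backward search in $G[U]$, check that every $z\in P$ reaches $Y$ within distance $D$. If some $z$ does not, then $\dmax(p(u_1),\dots,p(u_{k-1}),z)>D$, and we reject. If all checks pass, we accept. These searches take time
\[
|S|^{k-1}\cdot\Ot(\vol(U))\le(4s\ln(2n))^{k-1}(2/s)^{k-1}\cdot\Ot(m),
\]
as required.

Suppose that we accept, and let $a_1,\dots,a_k\in V$. For $i<k$, choose $u_i\in S$ with $d(a_i,u_i)\le2D$. The check for this tuple and $z=p(a_k)$ gives a vertex $w$ with $d(a_i,w)\le4D$ for $i<k$, and with $d(a_k,w)\le2D$.
\end{proof}

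\begin{lemma}[Many agents]\label{lem:many}
For $k^2\ge16\ln(2M)$, there is a $4$-test for $\Dmax_k$ with expected running time $\Ot(m)$.
\end{lemma}

\begin{proof}
We can \emph{merge} a list of $q\le k^2$ vertices using $O(q)$ searches, as follows. Split the list into at most $k$ groups of size at most $k$. For each group, find a vertex that all its members reach within distance $D$. Then do the same for the list of these meeting points. If a step fails, then $\Dmax_k>D$, and we reject. Otherwise we obtain a vertex that the whole list reaches within distance $2D$.

Apply Lemma~\ref{lem:anchor} with $T=V$, $r=2D$ and $h=\lceil\log_2M\rceil\le k^2$, and merge the anchors. If this succeeds, the balls $B(x_i,2D)$ have a common vertex. Part (b) of the lemma then gives $s^h\le2^hM\le4^h$, so $s\le4$. Hence $|S|\le16\ln(2n)\le k^2$, and we can merge $S$. If this also succeeds, then all of $V$ reaches one vertex within distance $4D$, and we accept. Both merges use $O(\log n)$ searches.
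\end{proof}

\subsection{Near-Linear Time for Both Objectives and All $k$}

\begin{theorem}\label{thm:allk}
There are absolute constants $\alpha$ and $c$ such that, for every $k$, an $\alpha$-approximation to each of $\Dmax_k$ and $\Dplus_k$ can be computed in expected time $O(m\log^cn)$.
\end{theorem}

We treat the two objectives together. The \emph{normalized} meet-distance of a $k$-tuple is $\dmax$ for the max objective and $\dplus/k$ for the sum objective. Let $\delta_k$ be its maximum over all $k$-tuples. We begin with two structural lemmas. The first restates the grouping and repetition arguments of \cite[Section 4]{KKTV26}.

\begin{lemma}\label{lem:scale}
For all positive integers $i,j$, and for either objective,
\begin{enumerate}
\item[(a)] $\delta_j\le\delta_{ij}\le\delta_i+\delta_j$;
\item[(b)] $\delta_i\le2\delta_j$ if $i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeating every entry of a tuple $i$ times preserves its normalized meet-distance, so $\delta_j\le\delta_{ij}$. For the upper bound, split $ij$ agents into $i$ groups of size $j$. Let each group meet, and then let the $i$ meeting points meet. The two stages have normalized costs at most $\delta_j$ and $\delta_i$.

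Part (b) is immediate for the max objective. For the sum objective, take $\lfloor j/i\rfloor\ge j/(2i)$ copies of a worst $i$-tuple and pad them to length $j$. This shows $\Dplus_j\ge\frac{j}{2i}\Dplus_i$.
\end{proof}

Under the sum objective a few agents may travel very far, so their paths cannot be confined. The second lemma shows that it is enough to track a majority of the agents.

\begin{lemma}[Majorities suffice]\label{lem:majority}
Let $j\ge2$ be a power of two. Suppose that for every $j$-tuple there is a vertex that more than half of its entries reach within distance $R$. Then $\Dplus_j\le3jR$.
\end{lemma}

\begin{proof}
By repeating entries, the hypothesis also holds for $i$-tuples, for every power of two $i\le j$. In particular, any two vertices reach a common vertex within distance $R$ each, so $\Dplus_2\le2R$.

Now take an $i$-tuple, where $4\le i\le j$ is a power of two. Some $i/2$ of the agents meet at a vertex $w_1$, at total cost at most $iR/2$. By induction, the other $i/2$ agents meet at a vertex $w_2$, at total cost at most $3iR/2$. Finally, $w_1$ and $w_2$ meet, which costs each agent at most $R$. The total is at most $3iR$.
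\end{proof}

The algorithm itself is contained in the following lemma.

\begin{lemma}\label{lem:main}
Let $j$ be a power of two with $2\le j\le\mathrm{poly}(n)$, and let $\Delta\ge0$. In expected time $\Ot(m)$, uniformly in $j$, we can either reject and certify $\delta_{16j}>\Delta$, or accept and certify $\delta_j\le48\Delta$.
\end{lemma}

\begin{proof}
Let $L$ be the least power of two with $L\ge\log_2M$. Put $\ell=\min(j,L)$ and $h=8\ell$. By Lemma~\ref{lem:scale}(a), we may reject whenever we find that $\delta_j>\Delta$ or $\delta_{2h}>\Delta$. We use two subroutines.

\paragraph{Anchoring a set $T$.}
Apply Lemma~\ref{lem:anchor} to $T$, with $r=6\Delta$ and this $h$, to obtain $s$, $S$ and $x_1,\dots,x_h$. Put
\begin{align*}
P&=\{w: d(x_i,w)\le4\Delta\text{ for at least $h/2$ indices $i$}\},\\
U&=\{w: d(x_i,w)\le6\Delta\text{ for at least $h/2$ indices $i$}\}.
\end{align*}
Every path of length at most $2\Delta$ that starts in $P$ lies in $U$. By Lemma~\ref{lem:anchor}(b),
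\begin{equation}\label{eq:vol}
\vol(U)\le M(4/s)^{4\ell}.
\end{equation}

For each $v\in V$, find a proxy $p(v)\in P$ with $d(v,p(v))\le2\Delta$, and reject if there is none. To see that this is correct, suppose that $\delta_{2h}\le\Delta$. Consider the tuple formed by the $h$ anchors and $h$ copies of $v$. Under either objective, it has a meeting point $w$ of total cost at most $2h\Delta$. Then $d(v,w)\le2\Delta$, and at most $h/2$ anchors travel more than $4\Delta$. So $w$ is a proxy of $v$.

If we have not rejected, then $U$ is nonempty. In that case $s\ge8$ and \eqref{eq:vol} together imply $2^{4\ell}\le M$. Therefore
\begin{equation}\label{eq:ell}
s\ge8\quad\Longrightarrow\quad \ell=j<L.
\end{equation}

\paragraph{The confined check.}
We run this subroutine only when $s\ge8$ and $S$ $12\Delta$-dominates $V$. For each multiset $\{u_1,\dots,u_j\}$ of vertices of $S$, search from $p(u_1),\dots,p(u_j)$ in $G[U]$. For the max objective, look for a vertex that all $j$ proxies reach within distance $2\Delta$. For the sum objective, look for a vertex that more than $j/2$ of them, counted with multiplicity, reach within distance $2\Delta$.

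If $\delta_j\le\Delta$, then such a vertex exists in $G$; for the sum objective this is Markov's inequality. The paths to it lie in $U$. So we reject if the vertex is missing for some multiset, and accept otherwise.

Suppose that we accept. Every vertex reaches the proxy of a vertex of $S$ within distance $14\Delta$. So for every $j$-tuple of $V$, all of its entries (max objective) or more than half of them (sum objective) reach one vertex within distance $16\Delta$. This gives $\delta_j\le16\Delta$ for the max objective. By Lemma~\ref{lem:majority}, it gives $\delta_j\le48\Delta$ for the sum objective.

Let $K=\binom{|S|+j-1}{j}$ be the number of multisets. By \eqref{eq:vol} and \eqref{eq:ell}, the check takes time
\begin{equation}\label{eq:time}
K\,(4/s)^{4j}\cdot\Ot(m).
\end{equation}

The algorithm now has three steps.

\paragraph{Step 1.}
Anchor $V$, obtaining $s_1$ and $S_1$. If $s_1\ge16\ln(2n)$, run the confined check and stop. Here $K\le(4s_1\ln(2n))^j$, so
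\[
K\,(4/s_1)^{4j}\le\left(\frac{4^5\ln(2n)}{s_1^3}\right)^j\le1,
\]
and \eqref{eq:time} is $\Ot(m)$. Otherwise $|S_1|\le64\ln^2(2n)$, and we continue.

\paragraph{Step 2.}
Anchor $S_1$, obtaining $s_2$ and $S_2$. The set $S_2$ $12\Delta$-dominates $V$, and $|S_2|\le4s_2\ln(2|S_1|)$. If $s_2\ge8$, run the confined check with these new anchors and stop.

To bound its running time, note that $K$ is the coefficient of $\lambda^j$ in $(1-\lambda)^{-|S_2|}$. Setting $\lambda=1/s_2$ and using $(1-\lambda)^{-1}\le e^{2\lambda}$, we get
\[
K\le s_2^{\,j}\,e^{2|S_2|/s_2}\le s_2^{\,j}\,(2|S_1|)^8.
\]
Hence $K(4/s_2)^{4j}\le(256/s_2^3)^j(2|S_1|)^8=O(\log^{16}n)$, and \eqref{eq:time} is again $\Ot(m)$.

\paragraph{Step 3.}
In the remaining case, $\sigma\coloneqq|S_2|\le32\ln(2|S_1|)=O(\log\log n)$. Compute the distances in $G$ from all vertices of $S_2$. Then compute the normalized meet-distance of every nonempty multiset of at most $\min(j,2\sigma)$ vertices of $S_2$. There are at most $\binom{3\sigma}{\sigma}\le2^{3\sigma}$ such multisets, which is polylogarithmic in $n$. If one of them has normalized meet-distance more than $2\Delta$, then $\delta_j>\Delta$ by Lemma~\ref{lem:scale}(b), and we reject. Otherwise we accept.

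Suppose that we accept. We claim that every $j$-tuple of $S_2$ has normalized meet-distance at most $4\Delta$. For the max objective, the set of its entries was checked. For the sum objective with $j\le2\sigma$, the tuple itself was checked.

For the sum objective with $j>2\sigma$, let $\mu_u$ be the multiplicity of $u\in S_2$ in the tuple, and put $\mu'_u=\lceil\mu_u\sigma/j\rceil$. These multiplicities sum to at most $2\sigma$, so they define a multiset that was checked. Its optimal meeting point $w$ satisfies
\[
\sum_{u}\mu_u\,d(u,w)\le\frac j\sigma\sum_u\mu'_u\,d(u,w)\le\frac j\sigma\cdot2\sigma\cdot2\Delta=4j\Delta.
\]
This proves the claim. Since $S_2$ $12\Delta$-dominates $V$, we conclude that $\delta_j\le16\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Let $j$ be the least power of two with $j\ge k$. By Lemma~\ref{lem:scale}, we have $\delta_k\le2\delta_j$ and
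\[
\delta_{16j}\le2\delta_{32k}\le2(\delta_k+5\delta_2)\le22\,\delta_k.
\]
Given a threshold $D$, apply Lemma~\ref{lem:main} with $\Delta=22D$ for the max objective, and with $\Delta=22D/k$ for the sum objective. A rejection gives $\delta_k>\Delta/22$, so the meet-diameter exceeds $D$. An acceptance gives $\delta_k\le96\Delta$, so the meet-diameter is at most $2112D$. This is a $2112$-test that runs in expected time $\Ot(m)$, uniformly in $k$.
\end{proof}

\end{document}
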